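\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Cs}{\mathsf{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}^*}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
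\newcommand{\bz}{\mathbf{z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\bet}{\bm{\eta}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bze}{\bm{\zeta}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\bphi}{\bm{\phi}}
\newcommand{\bvp}{\bm{\varphi}}
\newcommand{\bpsi}{\bm{\psi}}
\DeclareMathOperator{\dist}{dist}

\title[Polariton resonance for elastic nanoparticles]{A short proof of surface polariton resonance for elastic nanoparticles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the far-field expansion and of the polariton resonance theorem of Deng, Li and Liu for an elastic nanoparticle of size $\delta$ and loss parameter $\tau$. The strain in the particle solves a single equation, whose operator is within $\mathcal{O}(\delta^2)$ of a self-adjoint one. The expansion then follows from a Neumann series, and the resonance from the spectral theorem. The rate $\delta^3\tau^{-1}$ holds for the scattered field when $\delta^2/\tau$ is small. We show that these two qualifications, which the original statement omits, are necessary.
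\end{abstract}

\maketitle

\section{Introduction}

A particle much smaller than the wavelength normally scatters very little. If its material parameters are negative, its response can be strongly amplified at certain values of the contrast. In optics these values are given by the spectrum of the Neumann--Poincar\'e (NP) operator \cite{ADM,AMRZ,AKL}. The NP operator of elasticity was symmetrized in \cite{AJKKY}. It is not compact, but on smooth surfaces a cubic polynomial of it is \cite{AKM}. For ordinary materials, the static field of a small elastic inclusion was expanded in \cite{AKNT}.

Deng, Li and Liu \cite{DLL} treated elastic waves and nanoparticles of general shape. They expanded the scattered field in terms of the resolvent of the NP operator \cite[Theorem 2.1]{DLL}, and deduced their main result, polariton resonance at the rate $\delta^3\tau^{-1}$ \cite[Theorem 3.2]{DLL}. (We refer throughout to the arXiv version.) Their proof starts from a $2\times2$ system of boundary integral equations at two frequencies. It expands the operators and the densities to second order, computes the moments one by one, and finds that two monopole terms cancel. The resonance is then extracted with the compactness theorem of \cite{AKM}. The related studies \cite{LLL,CGL}, which mainly concern balls, use the same kind of system.

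In this paper the unknown is the strain in the particle. The scattered field is then generated by a divergence, so no monopole term appears. There is one equation and one perturbation estimate, and its limit operator has the form $\Ec\Ec^*$. We need no expansion of densities, no compactness and no basis of eigenfunctions. The same argument proves that the problem is uniquely solvable, tracks the remainder near resonance, and applies to Lipschitz particles.

The ingredients are classical. Volume integral equations in elasticity go back to Eshelby \cite{Esh}, and for waves to \cite{MK,GDK,Wil}. Kantor and Bergman \cite{KB} described elastostatic resonances as eigenstates of an integral operator on strains. Lemma~\ref{lem:static} is the elastic form of a known link between volume and boundary operators \cite{FP,CDS,KPS}. The closest work in method is that of Ammari and Millien \cite{AM}, who perturb the static volume operator for the Maxwell system. A Neumann series under a smallness condition linking size and loss appears in \cite{AKL}. Our contribution is to combine these ideas into a short and complete proof of the results of \cite{DLL}.

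One point of the statement needs care. The conclusion of \cite[Theorem 3.2]{DLL} is printed as $|\bu(\bx)|\sim\delta^3\tau^{-1}$ for the total field, with no relation between $\delta$ and $\tau$. Taken literally this is false, as Section~\ref{sec:sharp} shows. The argument in \cite{DLL} concerns the coefficient of $\delta^3$ in the scattered field. Under the same hypotheses, we prove that this coefficient has order $\tau^{-1}$ almost everywhere. We also prove the rate $\delta^3\tau^{-1}$ for the scattered field itself whenever $\tau$ and $\delta^2/\tau$ are small. This range includes the limit considered in \cite{DLL}, where $\delta\to0$ first.

We now describe the problem. The particle is $D=\delta B+\bz$, where $B\subset\RR^3$ is a bounded Lipschitz open set containing the origin, not necessarily connected. The Lam\'e constants satisfy $\mu>0$ and $3\lambda+2\mu>0$, so that $\Cs\bxi=\lambda(\operatorname{tr}\bxi)\bI+2\mu\bxi$ is positive definite on symmetric matrices. We write $\nabla^s$ for the symmetric gradient, $\Lc=\nabla\cdot\Cs\nabla^s$ for the Lam\'e operator, and $\p_{\bnu}\bw=(\Cs\nabla^s\bw)\bnu$ for the traction, with $\bnu$ the outer normal. Let $A=c$ in $D$ and $A=1$ elsewhere, where $c\in\mathbb{C}\setminus\{0,1\}$. Fix $\omega>0$ and a source $\bff\in H^{-1}(\RR^3)^3$ whose support is compact and does not contain $\bz$. The displacement $\bu\in H^1_{loc}(\RR^3)^3$ solves
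\begin{equation}\label{eq:pde}
\nabla\cdot(A\,\Cs\nabla^s\bu)+\omega^2\bu=\bff\quad\text{in }\RR^3
\end{equation}
and satisfies the Kupradze radiation condition. The incident field $\bF$ is the solution for $A\equiv1$. It is smooth near $\bz$. We set
\begin{equation}\label{eq:notation}
t=\frac1{1-c},\qquad \kappa_c=\frac{c+1}{2(c-1)}=\frac12-t,\qquad
\bxi=\nabla^s\bF(\bz),\qquad \bg=(\Cs\bxi)\bnu\ \text{ on }\p B.
\end{equation}
Thus $\bg$ is the function denoted by $(\p\bF/\p\bnu)(\bz)$ in \cite{DLL}. Constants $C$ are independent of $\delta$ and $c$, except that in Section~3 they may depend on the real part of $c$.

Section 2 derives the equation for the strain and the far-field expansion. Section 3 proves the resonance theorem and shows that its range of validity is sharp.

\section{Strain formulation and asymptotic analysis}

\subsection{Volume and layer potentials}

Let $c_T=\sqrt\mu$ and $c_L=\sqrt{\lambda+2\mu}$. The outgoing fundamental solution of $\Lc+\omega^2$ is
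\begin{equation}\label{eq:Gamma}
\bG^\omega(\bx)=-\frac{e^{\ii\omega|\bx|/c_T}}{4\pi\mu|\bx|}\bI
+\frac1{4\pi\omega^2}\nabla\nabla\,\frac{e^{\ii\omega|\bx|/c_L}-e^{\ii\omega|\bx|/c_T}}{|\bx|},
\end{equation}
and its limit $\bG^0$ is the Kelvin matrix. We use two textbook facts \cite{Kup,ABG,McL}.
\begin{itemize}
\item[(a)] If $\bq\in H^{-1}(\RR^3)^3$ has compact support, then $\bG^\omega*\bq$ is the only radiating $H^1_{loc}$ solution of $(\Lc+\omega^2)\bw=\bq$. Also, $\bw=\bG^0*\bq\in H^1_{loc}$ solves $\Lc\bw=\bq$, with $\bw=\mathcal{O}(|\bx|^{-1})$ and $\nabla\bw=\mathcal{O}(|\bx|^{-2})$ at infinity.
\item[(b)] For $\bvp\in H^{-1/2}(\p B)^3$, the single layer potential $\Sc\bvp=\bG^0*(\bvp\,ds)$ has interior traction $(\Kc-\frac12)\bvp$. Here $\Kc$ is the NP operator of $B$, which is bounded on $H^{-1/2}(\p B)^3$.
\end{itemize}

Let $V=\{\bv\in L^6(\RR^3)^3:\nabla\bv\in L^2\}$, and let $X$ be the space of $L^2$ fields of complex symmetric matrices on $B$. We give them the energy inner products
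\[
(\bv,\bw)_V=\int_{\RR^3}\Cs\nabla^s\bv:\overline{\nabla^s\bw},\qquad
(\bet,\bze)_X=\int_B\Cs\bet:\overline{\bze}.
\]
Since $\|\bv\|_V^2=\mu\|\nabla\bv\|_{L^2}^2+(\lambda+\mu)\|\nabla\cdot\bv\|_{L^2}^2$ and $\lambda+\mu>0$, the space $V$ is a Hilbert space in which test functions are dense. By (a),
\begin{equation}\label{eq:riesz}
(\bG^0*\bq,\bv)_V=-\langle\bq,\overline\bv\rangle,\qquad \bv\in V.
\end{equation}
In particular, the inner product
\[
(\bvp,\bpsi)_\Hc:=-\langle\bvp,\overline{\Sc\bpsi}\rangle=(\Sc\bvp,\Sc\bpsi)_V
\]
makes $\Sc$ an isometry from $\Hc=H^{-1/2}(\p B)^3$ into $V$. By \eqref{eq:riesz} its norm is equivalent to the usual one, because the trace maps $V$ boundedly onto $H^{1/2}(\p B)^3$.

For $\bv\in V$, $\bet\in X$ and $\varepsilon\ge0$, define
\[
\Ec\bv=\nabla^s\bv|_B,\qquad \Qc\bet=\nabla\cdot(\chi_B\Cs\bet),\qquad
\Tc^\varepsilon\bet=\nabla^s(\bG^\varepsilon*\Qc\bet)|_B .
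\]
As $\langle\Qc\bet,\overline\bv\rangle=-(\bet,\Ec\bv)_X$, formula \eqref{eq:riesz} says that $\Ec^*\bet=\bG^0*\Qc\bet$. Hence
\[
\Tc:=\Tc^0=\Ec\Ec^*
\]
is bounded and self-adjoint on $X$. The first lemma translates between $\Tc$ and $\Kc$.

\begin{lem}\label{lem:static}
We have
\begin{equation}\label{eq:link}
\Ec^*\Ec\Sc=\Sc(\tfrac12-\Kc),\qquad \Ec^*\bxi=-\Sc\bg,
\end{equation}
and $\Kc$ is self-adjoint on $\Hc$. If $\Kc-\kappa_c$ is invertible, then so is $t-\Tc$, and
\begin{equation}\label{eq:moment}
\int_B\Cs\big[(t-\Tc)^{-1}\bxi\big]\be_l\,d\by=\int_{\p B}y_l\,(\Kc-\kappa_c)^{-1}[\bg]\,ds,\qquad l=1,2,3.
\end{equation}
\end{lem}

\begin{proof}
If $\bw\in H^1(B)^3$ and $\Lc\bw=0$ in $B$, Green's formula gives $\Qc\nabla^s\bw=-\p_{\bnu}\bw\,ds$. Thus $\Ec^*\nabla^s\bw=-\Sc[\p_{\bnu}\bw]$. The choices $\bw=\Sc\bvp$ and $\bw=\bxi\by$ give \eqref{eq:link}. Since $\Sc$ is an isometry, $\frac12-\Kc=\Sc^*\Ec^*\Ec\Sc$ is self-adjoint.

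By \eqref{eq:riesz}, the orthogonal complement of the closed subspace $\Sc\Hc\subset V$ consists of the fields with zero trace on $\p B$. For such a field $\chi_B\bv\in V$, and so $\Ec^*\Ec\bv=\chi_B\bv$. Hence $\Ec^*\Ec$ is a projection on the complement, while on $\Sc\Hc$ it is unitarily equivalent to $\frac12-\Kc$. As $t=\frac12-\kappa_c\notin\{0,1\}$, the operator $t-\Ec^*\Ec$ is invertible. So is $t-\Tc$, because $\Ec\Ec^*$ and $\Ec^*\Ec$ have the same nonzero spectrum.

Put $\bet_0=(t-\Tc)^{-1}\bxi$ and $\bpsi=(\Kc-\kappa_c)^{-1}\bg$. By \eqref{eq:link},
\[
(t-\Ec^*\Ec)\Ec^*\bet_0=\Ec^*\bxi=-\Sc\bg=-(t-\Ec^*\Ec)\Sc\bpsi,
\]
so $\Ec^*\bet_0=-\Sc\bpsi$. Applying $\Lc$ gives $\Qc\bet_0=-\bpsi\,ds$. Testing this against $y_l$ gives \eqref{eq:moment}.
\end{proof}

\subsection{Asymptotics for the strain operator}

\begin{lem}\label{lem:pert}
For $0\le\varepsilon\le1$ we have $\|\Tc^\varepsilon-\Tc\|\le C\varepsilon^2$.
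\end{lem}

\begin{proof}
Expanding the exponentials in \eqref{eq:Gamma} gives
\[
\bG^\varepsilon(\by)=-\frac1{4\pi}\sum_{n\ge0}(\ii\varepsilon)^n
\bigg(\frac{|\by|^{n-1}}{n!\,c_T^{n+2}}\bI+\frac{c_L^{-n-2}-c_T^{-n-2}}{(n+2)!}\nabla\nabla|\by|^{n+1}\bigg).
\]
The term $n=0$ is $\bG^0$, and the term $n=1$ is constant. For $n\ge2$ the $n$th term is locally Lipschitz, and its second derivatives are bounded by $(C\varepsilon)^n|\by|^{n-3}/n!$. So the second distributional derivatives of $\bG^\varepsilon-\bG^0$ are functions, bounded by $C\varepsilon^2/|\by|$ for $|\by|\le\operatorname{diam}B$. The convolution kernel of $\Tc^\varepsilon-\Tc$ consists of fixed linear combinations of these derivatives. Young's inequality finishes the proof.
\end{proof}

\subsection{The far field}

For a constant matrix $\bmm$, define the dipole field
\[
\bU[\bmm](\bx)=\sum_{l=1}^3\p_l\bG^\omega(\bx-\bz)\,\bmm\be_l .
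\]
For fixed $c$, the next theorem is \cite[Theorem 2.1]{DLL}, with its remainder $\mathcal{O}(\delta^4)$. The invertibility assumption is the one made there.

\begin{thm}\label{thm:far}
Suppose that $\Kc-\kappa_c$ is invertible, and let $\rho=\|(t-\Tc)^{-1}\|$. Define
\[
\bP_c(\bx)=\sum_{j,l,n=1}^3\p_l\bG^\omega(\bx-\bz)\,\p_nF_j(\bz)\,\mathbf{M}^j_{l,n},\qquad
\mathbf{M}^j_{l,n}=\int_{\p B}y_l\,(\Kc-\kappa_c)^{-1}[\p_{\bnu}(y_n\be_j)]\,ds .
\]
For every $d>0$ there is $C$, independent of $c$ and $\delta$, with the following property. If $C\delta\le1$ and $C\delta^2\rho\le1$, then \eqref{eq:pde} has exactly one radiating solution, and
\begin{equation}\label{eq:far}
|\bu(\bx)-\bF(\bx)-\delta^3\bP_c(\bx)|\le C(\delta^4\rho+\delta^5\rho^2)\qquad\text{for }|\bx-\bz|\ge d.
\end{equation}
\end{thm}

\begin{proof}
Put $\bet_0=(t-\Tc)^{-1}\bxi$. Since $\bg=\sum_{j,n}\p_nF_j(\bz)\,\p_{\bnu}(y_n\be_j)$, identity \eqref{eq:moment} gives
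\begin{equation}\label{eq:P}
\bP_c=\bU\Big[\int_B\Cs\bet_0\Big].
\end{equation}

Equation \eqref{eq:pde} can be written as
\[
(\Lc+\omega^2)\bu=\bff+(1-c)\,\nabla\cdot(\chi_D\Cs\nabla^s\bu).
\]
By (a) and scaling, $\bu$ is a radiating solution if and only if
\begin{equation}\label{eq:rep}
\bu(\bz+\delta\by)=\bF(\bz+\delta\by)+\delta\,(\bG^{\delta\omega}*\Qc\bet)(\by),\qquad\by\in\RR^3,
\end{equation}
where $\bet\in X$ satisfies $t\bet(\by)=(\nabla^s\bu)(\bz+\delta\by)$ in $B$. Taking the strain of \eqref{eq:rep} turns this last condition into
\begin{equation}\label{eq:LS}
(t-\Tc^{\delta\omega})\bet=\bxi_\delta,\qquad \bxi_\delta(\by):=(\nabla^s\bF)(\bz+\delta\by).
\end{equation}
So the solutions of \eqref{eq:pde} correspond one-to-one to those of \eqref{eq:LS}.

By Lemma~\ref{lem:pert} and our assumptions, $\rho\,\|\Tc^{\delta\omega}-\Tc\|\le\frac12$. The Neumann series shows that $t-\Tc^{\delta\omega}$ has an inverse of norm at most $2\rho$. This proves existence and uniqueness. Moreover,
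\[
(t-\Tc^{\delta\omega})(\bet-\bet_0)=(\bxi_\delta-\bxi)+(\Tc^{\delta\omega}-\Tc)\bet_0,
\]
and $\|\bxi_\delta-\bxi\|_X\le C\delta$. Therefore
\[
\|\bet\|_X\le C\rho,\qquad \|\bet-\bet_0\|_X\le C(\delta\rho+\delta^2\rho^2).
\]
For $|\bx-\bz|\ge d$, formula \eqref{eq:rep} reads
\[
\bu(\bx)-\bF(\bx)=\delta^3\sum_{l=1}^3\int_B\p_l\bG^\omega(\bx-\bz-\delta\by)\,(\Cs\bet(\by))\be_l\,d\by .
\]
The first and second derivatives of $\bG^\omega$ are bounded outside the ball of radius $d/2$. Hence deleting $\delta\by$ from the kernel costs at most $C\delta^4\rho$, and replacing $\bet$ by $\bet_0$ costs at most $C(\delta^4\rho+\delta^5\rho^2)$. What remains is $\delta^3\bP_c(\bx)$, by \eqref{eq:P}.
\end{proof}

\section{Analysis of the polariton resonance}

From now on $c=c_0+\ii\tau$, with $c_0\in\RR\setminus\{1\}$ fixed and $0<\tau\le1$. Let $t_0=1/(1-c_0)$ and $k=\kappa_{c_0}=\frac12-t_0$. Let $\Pi$ be the orthogonal projection of $X$ onto $\ker(\Tc-t_0)$.

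\subsection{The resolvent for small loss}

\begin{lem}\label{lem:res}
The operator $\Kc-\kappa_c$ is invertible, $\rho\le|1-c|^2/\tau$, and
\[
\tau(t-\Tc)^{-1}\bxi\longrightarrow-\ii(1-c_0)^2\,\Pi\bxi\quad\text{in $X$ as }\tau\to0 .
\]
\end{lem}

\begin{proof}
We have $\Im t=-\Im\kappa_c=\tau/|1-c|^2$. The first two claims follow because $\Kc$ and $\Tc$ are self-adjoint. The functions $s\mapsto\tau/(t-s)$ are bounded on $\RR$ by $|1-c|^2$. As $\tau\to0$ they tend to $0$ for $s\ne t_0$. At $s=t_0$ they tend to $-\ii(1-c_0)^2$, since $t-t_0=\ii\tau tt_0$. Dominated convergence for the spectral measure of $\bxi$ gives the limit.
\end{proof}

\subsection{Resonance of the scattered field}

Following \cite{DLL}, set
\[
k_0=\frac{\mu}{2(2\mu+\lambda)},\qquad h(s)=s(s^2-k_0^2),\qquad \Gc=h(\Kc),
\]
\[
\bphi_F=p(\Kc)\bg,\qquad\text{where}\quad p(s)=s^2+ks+k^2-k_0^2 .
\]
The hypotheses of the next theorem are those of \cite[Theorem 3.2]{DLL}.

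\begin{thm}\label{thm:main}
Suppose that $\Gc\bphi^*=h(k)\bphi^*$ for some $\bphi^*\in\Hc$ with $(\bphi^*,\bphi_F)_\Hc\ne0$. Then the field
\[
\bP_*=\bU[\bmm_*],\qquad \bmm_*=-\ii(1-c_0)^2\int_B\Cs\Pi\bxi,
\]
is nonzero almost everywhere. For every $\bx\ne\bz$,
\begin{align}
\tau\,\bP_c(\bx)&\longrightarrow\bP_*(\bx)&&\text{as }\tau\to0,\label{eq:lim1}\\
\tau\delta^{-3}\big(\bu(\bx)-\bF(\bx)\big)&\longrightarrow\bP_*(\bx)&&\text{as }\tau\to0\text{ and }\delta^2/\tau\to0.\label{eq:lim2}
\end{align}
In particular, for almost every $\bx$ there is $\theta>0$ such that, whenever $\tau\le\theta$ and $\delta^2\le\theta\tau$,
\[
\tfrac12|\bP_*(\bx)|\,\delta^3\tau^{-1}\le|\bu(\bx)-\bF(\bx)|\le2|\bP_*(\bx)|\,\delta^3\tau^{-1}.
\]
\end{thm}

\begin{proof}
Formula \eqref{eq:P} and Lemma~\ref{lem:res} give \eqref{eq:lim1}. Since $\rho\le C/\tau$, Theorem~\ref{thm:far} applies when $\delta^2/\tau$ is small, and it gives
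\[
|\tau\delta^{-3}(\bu-\bF)(\bx)-\tau\bP_c(\bx)|\le C(\delta+\delta^2/\tau).
\]
This proves \eqref{eq:lim2}. It remains to show that $\bP_*\ne0$ almost everywhere.

Let $\bvp=p(\Kc)\bphi^*$. As $(s-k)p(s)=h(s)-h(k)$, we have $\Kc\bvp=k\bvp$. By \eqref{eq:link}, the strain $\bze=\Ec\Sc\bvp$ satisfies $\Tc\bze=t_0\bze$ and
\[
(\bze,\bxi)_X=(\Sc\bvp,\Ec^*\bxi)_V=-(\bvp,\bg)_\Hc=-(\bphi^*,\bphi_F)_\Hc\ne0 .
\]
Hence $\Pi\bxi\ne0$. It follows that $\bmm_*\ne0$, because
\[
\bmm_*:\overline{\bxi}=-\ii(1-c_0)^2\|\Pi\bxi\|_X^2 .
\]
The field $\bP_*$ is locally integrable, and $(\Lc+\omega^2)\bP_*=\sum_l(\bmm_*\be_l)\,\p_l\bm{\delta}_{\bz}\ne0$, where $\bm{\delta}_{\bz}$ is the Dirac mass. So $\bP_*$ does not vanish identically on $\RR^3\setminus\{\bz\}$. It is real-analytic on this connected set, and therefore its zero set has measure zero.
\end{proof}

\begin{rem}
The hypothesis was used only to get $\Pi\bxi\ne0$. If $\Pi\bxi=0$, then \eqref{eq:lim1} and \eqref{eq:lim2} hold with $\bP_*=0$. So $\Pi\bxi\ne0$ is necessary and sufficient for resonance at this rate. The eigenvalue need not be simple or isolated.
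\end{rem}

\begin{rem}
We did not need the auxiliary resolvent estimate \cite[Theorem 3.1]{DLL}, but it also follows from Lemma~\ref{lem:static}. Indeed, $\sigma(\Gc)=h(\sigma(\Kc))$ and $h$ is locally Lipschitz, so
\[
\|(\kappa-\Kc)^{-1}\|=\frac{1}{\dist(\kappa,\sigma(\Kc))}\le\frac{C_\kappa}{\dist(h(\kappa),\sigma(\Gc))}.
\]
\end{rem}

\subsection{Sharpness of the statement}\label{sec:sharp}

This subsection is not part of the proof. It explains why Theorem~\ref{thm:main} is stated for $\bu-\bF$, and why it restricts $\delta^2/\tau$.

First, the hypothesis forces $\bxi\ne0$, so $\bF\ne0$ on an open set near $\bz$. For fixed $\tau$, Theorem~\ref{thm:far} shows that $\bu\to\bF$ there as $\delta\to0$, whereas $\delta^3\tau^{-1}\to0$. Hence $\bF$ must be subtracted.

Second, the rate can fail when $\tau\ll\delta^2$, even where $\bF=0$. Take the unit ball $B$, $\bz=0$, $\lambda=\mu=1$, $\omega=\sqrt3$ and $c_0=-4/5$. With $r=|\bx|$, put
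\[
a=\frac{\sin r}{r},\qquad b=\frac{e^{\ii r}}{r},\qquad \bF=\chi\nabla a,\qquad \bff=(\Lc+3)\bF,
\]
where $\chi\in C_c^\infty(\RR^3)$ equals $1$ near the origin. Then $\bff=0$ near the origin and $\bg=-\frac53\bnu$. The potential $\Sc\bnu$ equals $-\by/9$ in $B$ and $-\by/(9|\by|^3)$ outside. By (b), $\Kc\bnu=-\bnu/18=k\bnu$. Since $p(k)=-1/54\ne0$, the hypothesis of Theorem~\ref{thm:main} holds with $\bphi^*=\bnu$.

We solve \eqref{eq:pde} with $\bu=\alpha\nabla[a(r/\sqrt c)]$ in $D$ and $\bu=\bF+\beta\nabla b$ outside. If $\phi$ is radial and $A\Delta\phi+\phi=0$, then
\[
A\,\p_{\bnu}\nabla\phi=-Z\,\frac{\phi'}{r}\,\bnu,\qquad\text{where}\quad Z=\frac{3r\phi}{\phi'}+4A .
\]
At $r=\delta$, Taylor expansion gives for $\phi=a$, $\phi=b$ and $\phi=a(r/\sqrt c)$, respectively,
\[
Z_a=-5+\tfrac35\delta^2+\mathcal{O}(\delta^4),\qquad
Z_b=4-3\delta^2+\mathcal{O}(\delta^3),\qquad
Z_D=-5c+\tfrac35\delta^2+\mathcal{O}(\delta^4),
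\]
uniformly for $0<\tau\le1$. Continuity of the displacement and of the traction yields
\[
\beta=\frac{a'(\delta)}{b'(\delta)}\cdot\frac{Z_a-Z_D}{Z_D-Z_b}
=\frac{\delta^3}{3}\cdot\frac{-9+5\ii\tau+\mathcal{O}(\delta^2)}{-5\ii\tau+\frac{18}5\delta^2+\mathcal{O}(\delta^3)} .
\]
Thus, at every fixed $\bx\ne0$ and for small $\delta$, the scattered field has exact order $\delta^3/(\tau+\delta^2)$. The same is true of $\bu$ outside the support of $\chi$. This order is comparable to $\delta^3\tau^{-1}$ only when $\delta^2/\tau$ stays bounded.

\begin{thebibliography}{99}

\bibitem{ABG} H. Ammari, E. Bretin, J. Garnier, H. Kang, H. Lee and A. Wahab, \emph{Mathematical Methods in Elasticity Imaging}, Princeton University Press, 2015.

\bibitem{ADM} H. Ammari, Y. Deng and P. Millien, Surface plasmon resonance of nanoparticles and applications in imaging, \emph{Arch. Ration. Mech. Anal.} 220 (2016), 109--153.

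\bibitem{AKNT} H. Ammari, H. Kang, G. Nakamura and K. Tanuma, Complete asymptotic expansions of solutions of the system of elastostatics in the presence of an inclusion of small diameter and detection of an inclusion, \emph{J. Elasticity} 67 (2002), 97--129.

\bibitem{AM} H. Ammari and P. Millien, Shape and size dependence of dipolar plasmonic resonance of nanoparticles, \emph{J. Math. Pures Appl.} 129 (2019), 242--265; arXiv:1804.11092.

\bibitem{AMRZ} H. Ammari, P. Millien, M. Ruiz and H. Zhang, Mathematical analysis of plasmonic nanoparticles: the scalar case, \emph{Arch. Ration. Mech. Anal.} 224 (2017), 597--658.

\bibitem{AJKKY} K. Ando, Y.-G. Ji, H. Kang, K. Kim and S. Yu, Spectral properties of the Neumann--Poincar\'e operator and cloaking by anomalous localized resonance for the elasto-static system, \emph{European J. Appl. Math.} 29 (2018), 189--225.

\bibitem{AKL} K. Ando, H. Kang and H. Liu, Plasmon resonance with finite frequencies: a validation of the quasi-static approximation for diametrically small inclusions, \emph{SIAM J. Appl. Math.} 76 (2016), 731--749.

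\bibitem{AKM} K. Ando, H. Kang and Y. Miyanishi, Elastic Neumann--Poincar\'e operators on three dimensional smooth domains: polynomial compactness and spectral structure, \emph{Int. Math. Res. Not.} (2019), 3883--3900.

\bibitem{CGL} B. Chen, Y. Gao and H. Liu, Modal approximation for time-domain elastic scattering from metamaterial quasiparticles, arXiv:2204.04583.

\bibitem{CDS} M. Costabel, E. Darrigrand and H. Sakly, The essential spectrum of the volume integral operator in electromagnetic scattering by a homogeneous body, \emph{C. R. Math. Acad. Sci. Paris} 350 (2012), 193--197.

\bibitem{DLL} Y. Deng, H. Li and H. Liu, Analysis of surface polariton resonance for nanoparticles in elastic system, \emph{SIAM J. Math. Anal.} 52 (2020), 1786--1805; arXiv:1804.05480.

\bibitem{Esh} J. D. Eshelby, The determination of the elastic field of an ellipsoidal inclusion, and related problems, \emph{Proc. Roy. Soc. London Ser. A} 241 (1957), 376--396.

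\bibitem{FP} M. J. Friedman and J. E. Pasciak, Spectral properties for the magnetization integral operator, \emph{Math. Comp.} 43 (1984), 447--453.

\bibitem{GDK} J. E. Gubernatis, E. Domany and J. A. Krumhansl, Formal aspects of the theory of the scattering of ultrasound by flaws in elastic materials, \emph{J. Appl. Phys.} 48 (1977), 2804--2811.

\bibitem{KB} Y. Kantor and D. J. Bergman, Elastostatic resonances---a new approach to the calculation of the effective elastic constants of composites, \emph{J. Mech. Phys. Solids} 30 (1982), 355--376.

\bibitem{KPS} D. Khavinson, M. Putinar and H. S. Shapiro, Poincar\'e's variational problem in potential theory, \emph{Arch. Ration. Mech. Anal.} 185 (2007), 143--184.

\bibitem{Kup} V. D. Kupradze, \emph{Potential Methods in the Theory of Elasticity}, Israel Program for Scientific Translations, Jerusalem, 1965.

\bibitem{LLL} H. Li, J. Li and H. Liu, On novel elastic structures inducing plasmonic resonances with finite frequencies and cloaking due to anomalous localized resonances, arXiv:1704.07981.

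\bibitem{MK} A. K. Mal and L. Knopoff, Elastic wave velocities in two-component systems, \emph{J. Inst. Math. Appl.} 3 (1967), 376--387.

\bibitem{McL} W. McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.

\bibitem{Wil} J. R. Willis, A polarization approach to the scattering of elastic waves, I. Scattering by a single inclusion, \emph{J. Mech. Phys. Solids} 28 (1980), 287--305.

\end{thebibliography}

\end{document}
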